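\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Imm{\mathrm{Imm}}
\def\ev{\mathrm{ev}}
\def\R{\mathbb R}
\def\I{\mathcal I}
\def\P{\mathcal P}
\def\M{\mathcal M}
\def\F{\mathcal F}

\begin{document}

\title{The limits of web positivity for immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Products of two or three complementary minors expand into totally nonnegative immanants, with coefficients that count labelings of webs. We show that for four or more minors no such expansion exists, whichever webs are used and whether or not they form a basis. We also show that, from three minors on, the cone of totally nonnegative immanants is universal: every compact convex semialgebraic set arises from a face of its dual by projection. Finally, total nonnegativity forces the coefficient of an $A_2$-web immanant to be nonnegative exactly when the web is a forest.
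\end{abstract}

\maketitle

\section{Introduction}

An immanant is a linear combination of the monomials $x_{1,w(1)}\cdots x_{n,w(n)}$, $w\in S_n$. It is totally nonnegative if it is nonnegative on every matrix with nonnegative minors. The problem of describing such immanants goes back to Stembridge \cite{Ste1,Ste2}. Rhoades and Skandera \cite{RS1} solved it inside the span of products of two complementary minors. Their Temperley-Lieb immanants have three properties.
\begin{enumerate}
\item[(P1)] They are totally nonnegative.
\item[(P2)] Products of complementary minors expand into them, with coefficients that count labelings of planar diagrams.
\item[(P3)] A linear combination of them is totally nonnegative only if all its coefficients are nonnegative.
\end{enumerate}
Pylyavskyy \cite{P} obtained (P1) and (P2) for products of three minors, using Kuperberg's $A_2$-webs \cite{K}, and proposed extending the theory to any number $k$ of minors. Much of the machinery for this now exists. Web relations are known in every rank \cite{CKM}, products of $k$ minors have been related to webs through dimers \cite{L1,FLL}, and there is a rotation-invariant web basis for $k=4$ \cite{GPPSS}.

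Here we determine how far the three properties extend. For $k\geq4$ and $n\geq5$, no family of webs and immanants satisfies both (P1) and (P2) (Theorem \ref{thm:nogo}). Thus the positivity theory of \cite{P} has no analogue in higher rank. For $k=3$, property (P3) holds for the coefficient of a given web exactly when that web is a forest (Theorem \ref{thm:forest}). Moreover, no other choice of immanants restores (P3). For $k\geq3$ the cone of totally nonnegative combinations encodes every compact convex semialgebraic set (Theorem \ref{thm:univ}). It is not finitely generated for $n\geq4$, and it has no semidefinite representation for $n\geq16$. The same is true of the cone of all totally nonnegative immanants.

The closest earlier results known to us are the following. Stembridge \cite{Ste2} found by computer that the cone in $\R S_5$ spanned by planar networks is not simplicial. This obstructs a basis in which every network expands positively. Theorem \ref{thm:nogo} allows redundant families and arbitrary planar webs, and asks only for nonnegative values. Skandera \cite{Sk} observed that a totally nonnegative immanant can have a negative coefficient in the Kazhdan-Lusztig basis of \cite{RS2}, and Lemma \ref{lem:conic} is a close relative of his example. Boege and Bouthat \cite{BB} proved a non-polyhedrality theorem for multiplicative inequalities on positive definite matrices. Our results are structural and mostly negative. They do not settle Haiman's conjecture \cite{H}, which we regard as the main open positivity problem for immanants.

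Section \ref{sec:min} fixes notation for products of minors. Section \ref{sec:net} describes webs of any rank in terms of matchings. Section \ref{sec:four} treats four or more minors, and Section \ref{sec:forest} treats $A_2$-web immanants. Section \ref{sec:univ} proves universality. Section \ref{sec:con} lists some open questions.

\section{Complementary minors}\label{sec:min}

For $I,J\subset[n]$ of equal size, $\Delta_{I,J}$ is the minor with rows $I$ and columns $J$, and $\Delta_{\emptyset,\emptyset}=1$. Fix $k\geq2$. A {\it boundary labeling} is a sequence
$$g=((I_1,J_1),\ldots,(I_k,J_k))$$
in which the $I_c$ partition $[n]$, the $J_c$ partition $[n]$, and $|I_c|=|J_c|$. Empty parts are allowed. Put $\Delta_g=\prod_c\Delta_{I_c,J_c}$, and let $\I_n^k$ be the real span of the $\Delta_g$. For $k\geq n$ this is the space of all immanants.

Let $\P_n^k\subset\I_n^k$ be the cone of totally nonnegative elements, and let $\M_n^k\subset(\I_n^k)^*$ be its dual cone. Totally positive matrices are dense among totally nonnegative ones. Hence $\M_n^k$ is the closed convex cone generated by the evaluations $\ev_X$ at totally positive matrices $X$.

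A {\it nonnegative point} of size $n$ is a nonzero vector $p=(p_{I,J})$ that is a limit of positive multiples of vectors $(\Delta_{I,J}(X))$ with $X$ totally positive. Such a point defines an element $\ev_p\in\M_n^k$ by
$$\ev_p(\Delta_g)=\prod_c p_{I_c,J_c}.$$
Nonnegative points are the Pl\"ucker vectors of the totally nonnegative Grassmannian of $n$-planes in $\R^{2n}$ \cite{Po}. The $2n$ coordinates are indexed by the rows and the columns. The pair $(I,J)$ corresponds to the set consisting of the rows not in $I$ and the columns in $J$. In particular, the sets with $p_{I,J}>0$ are the bases of a matroid.

\section{Webs and weighted networks}\label{sec:net}

A {\it network} is a finite bipartite graph embedded in a rectangle, with equally many black and white vertices. It has $n$ {\it legs} joining the left side to black vertices, and $n$ legs joining white vertices to the right side. On each side the legs are numbered from the top. A {\it matching} is a set of edges, possibly including legs, that covers each black or white vertex once. Its {\it boundary} is the pair $(I,J)$ of sets of left and right legs that it uses.

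A {\it $k$-web} $W$ is a network with integer edge multiplicities $m(e)\geq0$ that equal $1$ on the legs and add up to $k$ at each vertex. A {\it labeling} of $W$ is a sequence of $k$ matchings whose sum is $m$. The boundaries of these matchings form a boundary labeling $g$, and $L_W(g)$ denotes the number of labelings with boundary $g$. These are the $\mathfrak{sl}_k$-webs and their consistent labelings in the form used in \cite{FLL,GPPSS}.

Given positive edge weights $y_e$, let $p_{I,J}(y)$ be the total weight of the matchings with boundary $(I,J)$. Multiplying $k$ such sums gives
\begin{equation}\label{eq:dimer}
\prod_c p_{I_c,J_c}(y)=\sum_m L_{W(m)}(g)\,y^m,
\end{equation}
where $W(m)$ runs over the $k$-webs on the given network. We use the following form of Postnikov's parametrization, see \cite{Po,L2}.

\begin{theorem}\label{thm:post}
If a network has a matching, then $p(y)$ is a nonnegative point. For each $n$ there is one network such that the vector of minors of any totally positive $n\times n$ matrix is a positive multiple of some $p(y)$.
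\end{theorem}

We also need two standard facts about matchings.

\begin{lemma}\label{lem:ext}
A matching $M$ that uses only edges of positive multiplicity in a $k$-web occurs in some labeling of that web.
\end{lemma}

\begin{proof}
The multigraph $m-M$ is bipartite. It has degree $k-1$ at the black and white vertices, and degree at most $1$ at the outer ends of the legs. By K\"onig's theorem it has a proper edge coloring with $k-1$ colors. Each color class is a matching.
\end{proof}

Direct the inner edges from white to black, and the legs from left to right. For two matchings, the difference $M-M'$ consists of vertex-disjoint directed cycles and directed paths between legs. Call these {\it chains}. Exchanging $M$ and $M'$ along any set of chains gives two matchings with the same sum. We call this {\it switching}.

Let $h_{M,M'}$ be the function on the faces that vanishes on the top face and increases by $1$ when a chain is crossed from its left to its right. Then $h_{M,M'}+h_{M',M''}=h_{M,M''}$. Once a reference matching $E$ is fixed, we write $h_M=h_{M,E}$.

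\begin{lemma}\label{lem:sort}
For matchings $M,M'$ and an integer $c\geq0$ there are matchings $N,N'$ with $N+N'=M+M'$ and
$$h_N=\min(h_M,h_{M'}+c),\qquad h_{N'}=\max(h_M,h_{M'}+c)-c.$$
\end{lemma}

\begin{proof}
Each chain separates two consecutive values $j,j+1$ of $h_{M,M'}$. Switch along the chains with $j\geq c$. This replaces $h_{M,M'}$ by $h_{N,M'}=\min(h_{M,M'},c)$. The second formula follows from $h_N+h_{N'}=h_M+h_{M'}$.
\end{proof}

\section{Products of four or more minors}\label{sec:four}

\begin{theorem}\label{thm:nogo}
Let $k\geq4$ and $n\geq5$. There are no $k$-webs $W_1,\ldots,W_r$ and totally nonnegative immanants $f_1,\ldots,f_r$ such that
\begin{equation}\label{eq:exp}
\Delta_g=\sum_i L_{W_i}(g)\,f_i
\end{equation}
for all boundary labelings $g$.
\end{theorem}

The proof tests \eqref{eq:exp} on one curve of matrices. Let $S=\{6,\ldots,n\}$. For $y>0$ let $X_y$ be the direct sum of
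$$
\begin{pmatrix}1&0\\1&1\\1&1\\1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&1&1&1&0\\0&y&y&y&1\end{pmatrix}
=\begin{pmatrix}
1&1&1&1&0\\
1&1+y&1+y&1+y&1\\
1&1+y&1+y&1+y&1\\
1&1+y&1+y&1+y&1\\
0&y&y&y&1
\end{pmatrix}
$$
and the identity matrix on $S$. Both factors are totally nonnegative, so $X_y$ is too. Call a pair $(I,J)$ {\it forbidden} if $I\cap S\neq J\cap S$ or $|I\cap[5]|\geq3$. Forbidden minors vanish on $X_y$.

Write $iS$ for $\{i\}\cup S$. Consider the following three boundary labelings, each padded with empty parts:
\begin{align*}
g_0&=((3,1),\ (1S,3S),\ (2,2),\ (45,45)),\\
g_1&=((12,45),\ (45,12),\ (3S,3S),\ (\emptyset,\emptyset)),\\
g_2&=((3,5),\ (5S,3S),\ (4,4),\ (12,12)).
\end{align*}
Direct computation gives
\begin{equation}\label{eq:values}
\Delta_{g_j}(X_y)=(1+y)\,y^j,\qquad j=0,1,2.
\end{equation}
The next lemma is the planar part of the argument.

\begin{lemma}\label{lem:key}
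Let $W$ be a $k$-web in which no matching on the edges of positive multiplicity has a forbidden boundary. If $L_W(g_1)>0$, then $L_W(g_0)>0$ or $L_W(g_2)>0$.
\end{lemma}

\begin{proof}
Take a labeling with boundary $g_1$, and let $A,B,D,E$ be its first four matchings. The other matchings are never changed. We use $E$, whose boundary is empty, as the reference matching. Thus on a face along the left or right side, $h_M$ counts the legs of $M$ above that face on that side.

Apply Lemma \ref{lem:sort} to $A,B$ with $c=0$. We get $U+V=A+B$, where $U$ has boundary $(12,12)$ and $V$ has boundary $(45,45)$. Apply the lemma with $c=1$ to $U,E$ and, separately, to $V,E$. We get $P+P'=U+E$ and $Q+Q'=V+E$, where
$$h_P=\min(h_U,1),\qquad h_Q=\max(h_V,1)-1.$$
The boundaries of $P,P',Q',Q$ are $(1,1),(2,2),(4,4),(5,5)$ respectively. Both $(P,D,P',V)$ and $(Q,D,Q',U)$ can replace $(A,B,D,E)$ in the labeling. Moreover,
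\begin{equation}\label{eq:height}
h_P-h_Q\leq1\quad\text{on every face.}
\end{equation}

No chain of $P-D$ or $Q-D$ joins a leg in $[5]$ to a leg in $S$. Indeed, switching along such a chain would produce a forbidden boundary. So the chain of $P-D$ that starts at the left leg $1$ ends at the left leg $3$ or at the right leg $1$. In the first case, switching along it gives a labeling with boundary $g_0$. Likewise, the chain of $Q-D$ that starts at the left leg $5$ ends at the left leg $3$ or at the right leg $5$. In the first case, switching along it gives a labeling with boundary $g_2$.

Suppose that the second case holds both times. Then $P-D$ has a chain $\Gamma_1$ joining the two legs $1$ and a chain $\Gamma_3$ joining the two legs $3$. Also $Q-D$ has a chain $\Gamma_5$ joining the two legs $5$. Let $\gamma_3$ and $\gamma_5$ be curves across the rectangle that run just above $\Gamma_3$ and $\Gamma_5$.

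The curve $\gamma_3$ crosses no chain of $P-D$. Evaluating at its left end shows that $h_P-h_D=1$ on every face it meets. In the same way, $h_D-h_Q=1$ on every face that $\gamma_5$ meets. By \eqref{eq:height} no face is met by both curves. Hence the curves are disjoint, and $\gamma_5$ lies below $\gamma_3$.

Now $\Gamma_1$ lies above $\gamma_3$ and $\Gamma_5$ lies below $\gamma_5$, so $\Gamma_1$ and $\Gamma_5$ are disjoint. Both paths alternate with respect to $D$. Changing $D$ along both of them gives a matching that uses the left legs $1$, $3$ and $5$. Its boundary is forbidden, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Assume \eqref{eq:exp}. The value of a monomial $x_{1,w(1)}\cdots x_{n,w(n)}$ at $X_y$ is one of
$$0,\quad (1+y)^3,\quad (1+y)^2,\quad y(1+y)^2,\quad y(1+y).$$
Therefore $f_i(X_y)=(1+y)\,q_i(y)$, where $q_i$ is a polynomial that is nonnegative for $y>0$. By \eqref{eq:values},
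\begin{equation}\label{eq:q}
\sum_i L_{W_i}(g_j)\,q_i(y)=y^j,\qquad j=0,1,2.
\end{equation}
Choose $i$ with $L_{W_i}(g_1)>0$ and $q_i\neq0$. Then $0\leq q_i(y)\leq y$ for all $y>0$, so $q_i(y)=cy$ with $c>0$.

If $g$ has a forbidden part, then $\Delta_g(X_y)=0$, and \eqref{eq:exp} forces $L_{W_i}(g)=0$. By Lemma \ref{lem:ext}, the web $W_i$ therefore satisfies the hypothesis of Lemma \ref{lem:key}. That lemma and \eqref{eq:q} give either $cy\leq1$ for all $y>0$, or $cy\leq y^2$ for all $y>0$. Both are false.
\end{proof}

Comparing coefficients of $y^m$ in \eqref{eq:dimer} shows that each $k$-web $W$ defines a linear functional $\Delta_g\mapsto L_W(g)$ on $\I_n^k$. If a set of webs gives a basis of $(\I_n^k)^*$, then the dual basis of immanants satisfies \eqref{eq:exp}. For $k=3$ this is how web immanants arise.

\begin{corollary}
For $k\geq4$ and $n\geq5$, every web basis has a dual immanant that is negative on some totally positive matrix.
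\end{corollary}

This applies in particular to the basis of \cite{GPPSS}.

\section{Web immanants and forests}\label{sec:forest}

In this section $k=3$. A $3$-web turns into an $A_2$-web in the sense of \cite{K,P} as follows. Delete the edges of multiplicity $0$ or $3$ and the isolated vertices, reverse the edges of multiplicity $2$, and erase the vertices of degree $2$. Label an edge of multiplicity $1$ by the matching that contains it, and an edge of multiplicity $2$ by the matching that does not. This identifies our labelings with the consistent labelings of \cite{P}.

An $A_2$-web is {\it irreducible} if it has no closed loop and no inner face with two or four sides. We use the following results of \cite[Sections 3--5]{P}.

\begin{theorem}\label{thm:P}
The web immanants $\Imm_D$, indexed by irreducible webs, are totally nonnegative and form a basis of $\I_n^3$. One has $\Delta_g=\sum_D L_D(g)\,\Imm_D$. Every web $W$ satisfies $L_W=\sum_D[W:D]\,L_D$ for some nonnegative integers $[W:D]$.
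\end{theorem}

A web without cycles is a {\it forest}. Forests are irreducible.

\begin{theorem}\label{thm:forest}
Let $D$ be an irreducible web.
\begin{enumerate}
\item If $D$ is a forest, then every totally nonnegative element of $\I_n^3$ has a nonnegative coefficient at $\Imm_D$.
\item For a sufficiently large constant $K$, the immanant
$$K\sum_{F\text{ forest}}\Imm_F-\Imm_D$$
is totally nonnegative.
\end{enumerate}
Thus total nonnegativity forces the coefficient of $\Imm_D$ to be nonnegative if and only if $D$ is a forest.
\end{theorem}

\begin{proof}
(1) View $D$ as a network with black sinks and white sources. On each strand that runs directly from left to right, insert a black vertex followed by a white one. This network carries a $3$-web that turns into $D$.

It carries no other $3$-web. The difference of two multiplicity functions vanishes on the legs and sums to zero at each vertex. If it were nonzero, its support would contain a cycle.

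Take all edge weights equal to $1$. By Theorem \ref{thm:post} and \eqref{eq:dimer} we get a nonnegative point $p$ with $\ev_p(\Delta_g)=L_D(g)$ for all $g$. By Theorem \ref{thm:P}, the functional $\ev_p$ extracts the coefficient of $\Imm_D$. It lies in $\M_n^3$, which proves the claim.

(2) Use the network from the second part of Theorem \ref{thm:post}, and let $X$ be totally positive. By \eqref{eq:dimer} and Theorem \ref{thm:P} there are weights $y$ and a constant $c>0$ such that
$$\Imm_{D'}(X)=c\sum_m[W(m):D']\,y^m$$
for every irreducible $D'$.

The multiplicity functions $m$ are the integer points of a polytope. This polytope is defined by nonnegativity, the vertex sums and the values on the legs. It has integer vertices because the network is bipartite. Hence $y^m$ is maximized at a vertex $m^*$.

The support of $m^*$ contains no cycle, since otherwise we could alternately add and subtract a small number along the cycle. So $W(m^*)$ turns into a forest $F$. With $K=\sum_m[W(m):D]$ we obtain
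$$\Imm_D(X)\leq cK\,y^{m^*}\leq K\,\Imm_F(X).$$
The constant $K$ does not depend on $X$, and the other forest immanants are nonnegative. The claim follows by density.
\end{proof}

\section{Universality}\label{sec:univ}

\subsection{A quadratic inequality}

Consider the following elements of $\I_4^3$:
$$F_0=x_{13}x_{31}\Delta_{24,24},\qquad F_1=\Delta_{12,34}\Delta_{34,12},\qquad F_2=x_{24}x_{42}\Delta_{13,13}.$$
Put $\beta_0(s)=(1-s)^2$, $\beta_1(s)=s(1-s)$ and $\beta_2(s)=s^2$. The vectors $(\beta_0(s),\beta_1(s),\beta_2(s))$ with $0\leq s\leq1$ generate the closed convex cone
$$K_1=\{(a,b,c)\in\R_{\geq0}^3:\ b^2\leq ac\}.$$

\begin{lemma}\label{lem:conic}
On totally nonnegative matrices, $(F_0,F_1,F_2)$ takes values in $K_1$. For $0\leq s\leq1$ there is a totally nonnegative matrix $Y_s$ with $F_j(Y_s)=\beta_j(s)$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Clearly $x_{13}x_{24}\geq\Delta_{12,34}$ and $x_{31}x_{42}\geq\Delta_{34,12}$. By \cite[Proposition 4.3]{RS1}, a product of two complementary minors is a sum of distinct Temperley-Lieb immanants, and $\Delta_{13,13}\Delta_{24,24}$ is the sum of all of them. Thus $\Delta_{13,13}\Delta_{24,24}\geq F_1$. The product of these three inequalities is $F_0F_2\geq F_1^2$. For the second claim take
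$$
Y_s=\begin{pmatrix}1&0\\1&1\\1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&1-s&1-s&0\\0&s&s&1\end{pmatrix}.\qedhere
$$
\end{proof}

\begin{example}\label{ex:schur}
The immanant $F_0-2F_1+F_2$ is totally nonnegative. On the generalized Jacobi-Trudi matrix $(h_{\lambda_i-\mu_j})$ with $\lambda=(3,2,2,1)$ and $\mu=(2,1,1,0)$ it equals $2(s_{31}+s_{211}-s_{22})$. So total nonnegativity does not imply Schur positivity in $\I_4^3$.
\end{example}

\subsection{Block decompositions}

Call a nonnegative point $p$ {\it centered} if
$$\sum_{I,J}p_{I,J}=1\qquad\text{and}\qquad\sum_{I,J}p_{I,J}\,(\mathbf 1_I,\mathbf 1_J)=\tfrac1k(1,\ldots,1).$$
Here $(\mathbf 1_I,\mathbf 1_J)\in\R^{2n}$ is the indicator vector of the pair. Let $\Pi(p)$ be the convex hull of the indicator vectors with $p_{I,J}>0$. Call $(I,J)$ {\it active} if it is a part of some $g$ with $\ev_p(\Delta_g)>0$.

\begin{lemma}\label{lem:center}
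If $p$ is centered, then the active pairs affinely span $\Pi(p)$. Every element of $\M_n^k$ is a finite nonnegative combination of functionals $\ev_p$ with $p$ centered.
\end{lemma}

\begin{proof}
Let $\Pi=\Pi(p)$, let $\mathbf 1=(1,\ldots,1)$, and let $\Pi'=\mathbf 1-(k-1)\Pi$. The point $\mathbf 1/k$ lies in the relative interiors of both polytopes, and their affine hulls coincide. Hence $\Pi\cap\Pi'$ affinely spans $\Pi$.

Apply the substitution $u\mapsto1-u$ to the row coordinates. It makes $\Pi$ a matroid base polytope. It makes $\Pi'$ an integer translate of $k-1$ times the base polytope of the dual matroid. By Edmonds's polymatroid intersection theorem, $\Pi\cap\Pi'$ has integer vertices \cite[Chapter 46]{Sch}.

If $u$ is such a vertex, then $\mathbf 1-u$ is an integer point of $(k-1)\Pi$. Matroid base polytopes have the integer decomposition property \cite[Chapter 42]{Sch}, so $\mathbf 1-u$ is a sum of $k-1$ vertices of $\Pi$. Thus $u$ is active, which proves the first claim.

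Now let $X$ be totally positive, and consider the convex function
$$(a,b)\longmapsto\log\sum_{I,J}\Delta_{I,J}(X)\exp\Big(\sum_{i\in I}a_i+\sum_{j\in J}b_j\Big)-\frac1k\Big(\sum_i a_i+\sum_j b_j\Big).$$
It attains its minimum, because $\mathbf 1/k$ is in the relative interior of the convex hull of all indicator vectors. At a minimum, the minors of $(e^{a_i+b_j}x_{ij})$, divided by their sum, form a centered point. This scaling multiplies all immanants by one positive number. So $\ev_X$ is a positive multiple of some $\ev_p$ with $p$ centered.

The centered points form a compact set. On this set $\ev_p(\sum_g\Delta_g)>0$, by the first claim. Therefore the convex cone generated by these $\ev_p$ is closed, and it equals $\M_n^k$.
\end{proof}

Divide $[n]$ into intervals $B_1,B_2,\ldots$. Call $(I,J)$ {\it balanced} if $|I\cap B_t|=|J\cap B_t|$ for every $t$.

\begin{lemma}\label{lem:split}
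Let $p$ be a nonnegative point supported on balanced pairs. Then there are nonnegative points $p^{(t)}$ of size $|B_t|$ such that
$$p_{I,J}=\prod_t p^{(t)}_{I\cap B_t,\,J\cap B_t}$$
for all balanced $(I,J)$.
\end{lemma}

\begin{proof}
Every basis of the matroid of $p$ has exactly $|B_t|$ elements among the rows and columns of $B_t$. So the subspace of $\R^{2n}$ with Pl\"ucker vector $p$ is a direct sum over the blocks, and its Pl\"ucker coordinates factor up to sign. Taking absolute values gives the formula with nonnegative vectors $p^{(t)}$.

Fix a pair in the support of $p$, and let $(I',J')$ be its part outside $B_t$. Then $p^{(t)}$ is proportional to $(p_{I'\cup K,\,J'\cup L})_{K,L\subset B_t}$. Let $X$ be totally positive. By Sylvester's identity, and since $B_t$ is an interval, the numbers $\Delta_{I'\cup K,\,J'\cup L}(X)/\Delta_{I',J'}(X)$ are the minors of a matrix indexed by $B_t$. That matrix is totally positive. Passing to the limit shows that $p^{(t)}$ is a nonnegative point.
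\end{proof}

\subsection{Faces of the dual cone}

Let $Q_m$ be the space of real polynomials in $s_1,\ldots,s_m$ of degree at most $2$ in each variable. It has the basis $\beta_\alpha=\prod_t\beta_{\alpha_t}(s_t)$, $\alpha\in\{0,1,2\}^m$. Let $K_m\subset Q_m^*$ be the convex cone generated by evaluations at the points of $[0,1]^m$. It is closed, and it is generated by $m$-fold tensor products of elements of $K_1$.

\begin{theorem}\label{thm:face}
Let $k\geq3$ and $n\geq4m$. There are a face $\F$ of $\M_n^k$ and a linear map $\pi$ with $\pi(\F)=K_m$.
\end{theorem}

\begin{proof}
Divide $[n]$ into intervals $B_1,\ldots,B_m$ of size $4$, followed by singletons. Each $F_j$ comes from a boundary labeling of size $4$. For $\alpha\in\{0,1,2\}^m$ let $g(\alpha)$ be the boundary labeling that uses the labeling of $F_{\alpha_t}$ on $B_t$, and puts all the singletons in the first part. Define
$$\pi:(\I_n^k)^*\longrightarrow Q_m^*,\qquad \pi(\varphi)(\beta_\alpha)=\varphi(\Delta_{g(\alpha)}).$$
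Let $U$ be the sum of all $\Delta_g$ such that $g$ has an unbalanced part. Since $U\in\P_n^k$, the set $\F=\{\varphi\in\M_n^k:\varphi(U)=0\}$ is a face.

The block diagonal matrix with blocks $Y_{s_1},\ldots,Y_{s_m},1,\ldots,1$ is totally nonnegative, and $U$ vanishes on it. The map $\pi$ sends its evaluation to evaluation at $(s_1,\ldots,s_m)$. Hence $K_m\subset\pi(\F)$.

Conversely, by Lemma \ref{lem:center} the face $\F$ is generated by functionals $\ev_p$ with $p$ centered and $\ev_p(U)=0$. For such $p$ all active pairs are balanced. Being balanced is a linear condition on the indicator vector, so the same lemma shows that every pair in the support of $p$ is balanced. By Lemma \ref{lem:split},
$$\ev_p(\Delta_{g(\alpha)})=c\prod_{t=1}^m\ev_{p^{(t)}}(F_{\alpha_t}),$$
where $c\geq0$ comes from the singletons and does not depend on $\alpha$. Each $\ev_{p^{(t)}}$ lies in $\M_4^k$, so its values on $F_0,F_1,F_2$ form a vector in $K_1$ by Lemma \ref{lem:conic}. Thus $\pi(\ev_p)\in K_m$.
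\end{proof}

\begin{theorem}\label{thm:univ}
Let $C\subset\R^d$ be a nonempty compact convex semialgebraic set. For all $k\geq3$ and all $n$ exceeding a bound that depends only on $C$, some face of $\M_n^k$ is mapped by a linear map onto the cone
$$\{(r,rx):\ r\geq0,\ x\in C\}.$$
\end{theorem}

\begin{proof}
By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, we can write
$$C=\bigcup_i\bigcap_j\{x:\ h_{ij}(x)\geq0\}$$
with finitely many polynomials $h_{ij}$. Enclose $C$ in a box, and let $R$ bound all $|h_{ij}|$ on this box. Then $C$ is the projection of the zero set of
$$H(x,u)=\prod_i\sum_j(h_{ij}(x)-u_j)^2,$$
where $x$ is in the box and $0\leq u_j\leq R$.

Compute $H$ by additions and multiplications. Introduce a variable for each intermediate value, and duplicate a variable whenever it has to be multiplied by itself. The condition $H=0$ becomes a system of equations of degree at most $1$ in each variable. Each variable is confined to a bounded interval, which we rescale to $[0,1]$.

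Let $m$ be the number of variables, and let $q\in Q_m$ be the sum of the squares of the equations. Then $C$ is the image of $Z=\{s\in[0,1]^m:\ q(s)=0\}$ under an affine map $(\ell_1,\ldots,\ell_d)$.

The set $\{\psi\in K_m:\psi(q)=0\}$ is the face of $K_m$ generated by evaluations at the points of $Z$. For $n\geq4m$, its preimage in the face $\F$ of Theorem \ref{thm:face} is a face of $\F$, and hence of $\M_n^k$. Compose $\pi$ with the map $\psi\mapsto(\psi(1),\psi(\ell_1),\ldots,\psi(\ell_d))$.
\end{proof}

A {\it spectrahedral shadow} is a linear image of the solution set of a linear matrix inequality.

\begin{corollary}\label{cor:shadow}
Let $k\geq3$. The cone $\P_n^k$ is not finitely generated for $n\geq4$, and it is not a spectrahedral shadow for $n\geq16$.
\end{corollary}

\begin{proof}
Polyhedral cones are preserved by duality, linear sections and linear images. So are cones that are spectrahedral shadows \cite{NP}. The face $\F$ is a linear section of $\M_n^k$. Hence either property of $\P_n^k$ would pass to $K_m$ and to its dual cone, for $4m\leq n$. The cone $K_1$ is not polyhedral, which gives the first claim.

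The dual of $K_4$ consists of the elements of $Q_4$ that are nonnegative on the cube. Substitute $s_t=y_t/(1+y_t)$ and multiply by $\prod_t(1+y_t)^2$. We obtain the polynomials of degree at most $2$ in each $y_t$ that are nonnegative on $\R^4_{\geq0}$. Those of total degree at most $2$ form a linear section, which is the cone of copositive $5\times5$ matrices. Bodirsky, Kummer and Thom \cite{BKT} proved that this cone is not a spectrahedral shadow.
\end{proof}

Taking $k=n$ gives both statements for the cone of all totally nonnegative immanants.

\section{Concluding remarks}\label{sec:con}

The Kazhdan-Lusztig immanants of \cite{RS2} are totally nonnegative for every $k$, and products of complementary minors expand positively into them. What Theorem \ref{thm:nogo} rules out is a description of the coefficients as labeling numbers of single webs. It would be interesting to find a larger class of planar objects for which (P1) and (P2) do hold.

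The functionals $L_W$ span a cone in $(\I_n^k)^*$ that contains $\M_n^k$. For $k\leq3$ this cone is simplicial, and by Theorem \ref{thm:nogo} it is not simplicial for $k\geq4$ and $n\geq5$. We do not know whether it is always finitely generated.

Example \ref{ex:schur} shows that the immanants that are Schur positive on all generalized Jacobi-Trudi matrices form a smaller cone than the totally nonnegative ones. Our methods do not decide whether this smaller cone is polyhedral.

Finally, Theorem \ref{thm:univ} leaves room for strong positivity statements about special immanants. The foremost is Haiman's conjecture \cite{H}, which implies that monomial immanants are nonnegative combinations of Kazhdan-Lusztig immanants. We have not been able to prove or disprove it.

\end{document}
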